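\documentclass[11pt,letterpaper]{article}
\usepackage{mathpazo}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\fc}{\trianglelefteq}
\newcommand{\fcop}{\trianglerighteq}
\newcommand{\X}{\mathrm{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\uF}{\underline{\mathcal{F}}}
\newcommand{\x}{\mathbf{x}}

\title{A Short Proof of the Fixed Point Theorem\\ for the Tarski Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghrist and Riess showed that the global sections of a cellular sheaf of lattices are the fixed points of $\id\wedge L$, where $L$ is the \emph{Tarski Laplacian}. This note proves their theorem with one use of the definition of a Galois connection and no lemmas. The proof needs neither finiteness nor completeness, works in every degree, and isolates the exact property of the restriction maps on which the theorem depends.
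\end{abstract}

\section{Introduction}
\label{sec:intro}

This note aims to reduce the Hodge theorem for sheaves of lattices to a single observation. A cellular sheaf places data on the cells of a complex, and its global sections are the choices of vertex data that agree over every edge. Ghrist and Riess \cite[Theorem 3.1]{GR} identified the sections of a lattice-valued sheaf with the fixed points of a local operator. The observation is that \emph{the fixed point condition is adjoint to an inequality that cannot be strict}: it places a term of a meet below the meet itself.

\subsection{Contributions}

The theorem is due to Ghrist and Riess; what is offered here is a simpler route to it.
\begin{enumerate}
\item In \S\ref{sec:FPT}, we prove the theorem in its original generality from the definitions of \S\ref{sec:background} and \S\ref{sec:defn}. The accompanying statement that the sections form a complete lattice is obtained without Tarski's fixed point theorem.
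\item In \S\ref{sec:TC}, the same proof computes Tarski cohomology in all degrees.
\item In \S\ref{sec:compare}, we list the steps of the earlier arguments that disappear. We also show that the one property of connections used in the proof cannot be weakened.
\end{enumerate}
Table~\ref{table:1} in \S\ref{sec:summary} records the comparison.

\subsection{Motivations}

For sheaves of inner product spaces, the sections form the kernel of a Laplacian \cite{HG}. The analogue for lattices has become the basis of a small literature. It is the main result, under the name \emph{Hodge--Tarski theorem}, of the thesis of Riess \cite{Riess}. Riess and Ghrist gave an asynchronous version for finite lattices \cite[Theorem 1]{RG}. Ghrist, Lopez, North, and Riess extended it to quantale-enriched categories, over finite graphs and with complete vertex stalks \cite[Theorem 4.12]{GLNR}. With the result being extended in several directions, it is useful to know how little its proof requires.

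The known arguments are already short, so the saving is modest in absolute terms. The closest is the original one. The idea of unpacking a meet and then crossing an adjunction belongs to Ghrist and Riess, and the inequality on which our proof turns appears in the second half of theirs. Our addition is to notice that this inequality is an equality, reached by reversible steps, so that the rest of their proof can be deleted.

\section{Background}
\label{sec:background}

Only definitions are needed. The conventions are those of \cite{GR}, with lighter notation; see \cite{DP} for lattice theory.

\subsection{Lattices and Galois Connections}

The \define{meet} of a family $(b_i)$ in a poset is its greatest lower bound: $a\preceq\bigwedge_i b_i$ if and only if $a\preceq b_i$ for all $i$. In particular, $a\wedge b=a$ means $a\preceq b$. The \define{join} $\bigvee_i b_i$ is the dual notion. A \define{lattice} has all finite meets and joins, including the empty ones, $1$ and $0$. A \define{complete} lattice has all meets and joins. A \define{quasi-sublattice} is a subset which is a lattice under the inherited order. Products are ordered coordinatewise, and $\Fix(\Phi)$ denotes the set of fixed points of a map $\Phi$.

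A \define{(Galois) connection} between lattices $A$ and $B$ consists of order-preserving maps $f:A\to B$ and $g:B\to A$, the \define{lower} and \define{upper adjoints}, with
\begin{equation}
\label{eq:adj}
  a\preceq g(b)\iff f(a)\preceq b \qquad (a\in A,\ b\in B).
\end{equation}

\subsection{Cellular Sheaves}
\label{sec:sheaves}

Let $\X$ be a (regular) cell complex, and write $\sigma\fc\tau$ when $\sigma$ is a face of $\tau$. The letters $v,w$ always denote vertices, and $e$ an edge. A \define{cellular sheaf of lattices} $\F$ gives each cell $\sigma$ a lattice $\F_\sigma$, its \define{stalk}, and each pair $\sigma\fc\tau$ a connection
\[
  f_{\sigma\tau}:\F_\sigma\to\F_\tau,\qquad g_{\sigma\tau}:\F_\tau\to\F_\sigma,
\]
compatibly with identities and composition. Keeping only the lower adjoints gives a sheaf $\uF$. The \define{$k$-cochains} are the elements of $C^k=\prod_{\dim\sigma=k}\F_\sigma$, and the \define{global sections} are
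\begin{equation}
\label{eq:sections}
  \Gamma(\X;\uF)=\{\x\in C^0 : f_{ve}(x_v)=f_{we}(x_w)\text{ whenever } v\fc e\fcop w\}.
\end{equation}
This is the description used in \cite[\S2.5]{GR}. It is the limit of $\uF$ as a diagram of sets: a closed cell $\sigma$ has nonempty connected $1$-skeleton, so for a section $\x$ the element $f_{v\sigma}(x_v)$ does not depend on the vertex $v\fc\sigma$.

\section{The Tarski Laplacian}
\label{sec:tarski}

\subsection{Definition}
\label{sec:defn}

\begin{definition}[{\cite[Definition 3.1]{GR}}]
The \define{Tarski Laplacian} $L:C^0\to C^0$ is given by
\begin{equation}
\label{eq:L}
  (L\x)_v=\bigwedge_{e\fcop v} g_{ve}(m_e),
  \qquad\text{where}\qquad
  m_e=\bigwedge_{w\fc e} f_{we}(x_w).
\end{equation}
\end{definition}

We assume only that $L$ is defined, that is, that the meets in \eqref{eq:L} exist. This is automatic if $\X$ is locally finite or the vertex stalks are complete.

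\subsection{The Fixed Point Theorem}
\label{sec:FPT}

\begin{theorem}[Ghrist--Riess]
\label{thm:main}
For any cellular sheaf of lattices $\F$ on $\X$ with Tarski Laplacian $L$,
\[
  \Fix(\id\wedge L)=\Gamma(\X;\uF).
\]
\end{theorem}

\begin{proof}
For $\x\in C^0$,
\begin{align*}
  \x\wedge L\x=\x
  &\iff x_v\preceq g_{ve}(m_e) \quad\text{for all } v\fc e\\
  &\iff f_{ve}(x_v)=m_e \quad\text{for all } v\fc e.
\end{align*}
The first step is the definition of a meet. The second is \eqref{eq:adj}, with equality because $f_{ve}(x_v)$ is a term of the meet $m_e$. The terms of a meet all equal it exactly when they equal one another, which is \eqref{eq:sections}.
\end{proof}

That is the entire proof; nothing below is needed for it.

In \cite[Corollary 3.2]{GR}, the lattice structure on sections is deduced from the theorem, the monotonicity of $L$, and Tarski's fixed point theorem \cite{Tarski}. The standard argument that limits of sup-lattices are computed in sets (cf.\ \cite[Chapter I]{JT}) avoids all three, and also identifies the joins. We include it to cover the full result.

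\begin{proposition}
\label{prop:complete}
If the vertex stalks are complete, then $\Gamma(\X;\uF)$ is closed under all joins in $C^0$. It is a nonempty complete quasi-sublattice of $C^0$, and is the limit of $\uF$ with respect to join-preserving maps.
\end{proposition}

\begin{proof}
A lower adjoint $f$ preserves every join that exists, since by \eqref{eq:adj} both ``$f(\bigvee_i a_i)\preceq b$'' and ``$f(a_i)\preceq b$ for all $i$'' say that $g(b)$ is an upper bound of the $a_i$. The equations \eqref{eq:sections} therefore pass to arbitrary joins, including the empty one. A poset with all joins is a complete lattice, the meet of a subset being the join of its lower bounds.

The projections $\x\mapsto f_{v\sigma}(x_v)$ preserve joins. Any cone of join-preserving maps over $\uF$ factors through them by a unique function (\S\ref{sec:sheaves}), and this function preserves joins because joins of sections are coordinatewise.
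\end{proof}

\begin{example}
Completeness plays no role in Theorem~\ref{thm:main}, but without it the sections need not form a lattice. On the bounded chain $K=[-1,0)\cup(0,1]$, define a connection by $f(t)=g(t)=t$ for $t<0$, and by $f(t)=t/2$ and $g(t)=\min(2t,1)$ for $t>0$. On the boundary of a triangle, take all stalks to be $K$, one restriction to be $(f,g)$, and the other five to be identities. The sections are the constant cochains with value in $\Fix(f)=[-1,0)$, and there is no greatest one.
\end{example}

\subsection{Tarski Cohomology}
\label{sec:TC}

Replacing vertices by $k$-cells and edges by $(k+1)$-cells in \eqref{eq:L} gives an operator $L_k$ on $C^k$, again provided that the meets exist. The \define{Tarski cohomology} of \cite[\S3.3]{GR} is $T\!H^k(\X;\F)=\Fix(\id\wedge L_k)$.

\begin{corollary}
A $k$-cochain $\x$ lies in $T\!H^k(\X;\F)$ if and only if $f_{\sigma\tau}(x_\sigma)=f_{\sigma'\tau}(x_{\sigma'})$ whenever $\sigma$ and $\sigma'$ are $k$-faces of a $(k+1)$-cell $\tau$.
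\end{corollary}

\begin{proof}
The proof of Theorem~\ref{thm:main} uses neither the dimensions of the cells nor the number of terms in $m_e$. It applies verbatim.
\end{proof}

The ``only if'' direction appears within a proof in \cite[\S4.4]{GR}.

\section{Comparisons}
\label{sec:compare}

\subsection{Earlier Arguments}
\label{sec:earlier}

The proof in \cite{GR} treats two inclusions separately. To show that a section is fixed, it evaluates $L$ on the section and applies the \define{unit inequality} $a\preceq gf(a)$, proved beforehand. For the converse, it derives $f_{ve}(x_v)\preceq m_e$, weakens this to $f_{ve}(x_v)\preceq f_{we}(x_w)$, and repeats the argument with $v$ and $w$ exchanged.

The later papers \cite{RG,GLNR} work with versions of the \define{transport Laplacian}
\[
  (T\x)_v=\bigwedge_{\substack{v\fc e\fcop w\\ w\neq v}} g_{ve}f_{we}(x_w),
\]
which is the mixing part of $L$ in \cite[Lemma 3.1]{GR}. The proof in \cite{RG} again has two inclusions, the unit inequality, and the exchange. It would be unfair to count the asynchrony of \cite{RG} or the enrichment of \cite{GLNR} against this approach. We therefore compare with the shortest proof of Theorem~\ref{thm:main} through $T$ that we can give. It is our reconstruction, and makes no claim about the wording of the proofs in \cite{Riess,GLNR}.
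\begin{enumerate}
\item Upper adjoints preserve meets, so $(L\x)_v=(T\x)_v\wedge\bigwedge_{e\fcop v}g_{ve}f_{ve}(x_v)$.
\item By the unit inequality, $\id\wedge L=\id\wedge T$.
\item By the definition of a meet and \eqref{eq:adj}, $\x\preceq T\x$ if and only if $f_{ve}(x_v)\preceq f_{we}(x_w)$ for each edge $e$ and each ordering $(v,w)$ of its ends.
\item The inequalities for the two orderings combine to an equality.
\end{enumerate}
The proof in \S\ref{sec:FPT} is about the length of step 3. Leaving the inner meet $m_e$ intact removes steps 1 and 2, and supplies the reverse inequality that step 4 fetches from the other end of the edge.

\subsection{The Exact Hypothesis}
\label{sec:minimal}

Our proof calls on \eqref{eq:adj} only when $b\preceq f(a)$. This suggests a weaker notion.

\begin{definition}
Functions $f:A\to B$ and $g:B\to A$ between lattices, not necessarily order-preserving, form a \define{minimal pair} if
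\begin{equation}
\label{eq:min}
  a\preceq g(b)\iff f(a)=b \qquad\text{whenever } b\preceq f(a).
\end{equation}
\end{definition}

In a connection, $f(a)$ is the \emph{least} solution $b$ of $a\preceq g(b)$; in a minimal pair it need only be a \emph{minimal} solution. Weakenings of this kind are familiar from the multiadjoints of Diers \cite{Diers}. Formulas \eqref{eq:sections} and \eqref{eq:L} make sense for arbitrary functions $f_{ve}$ and $g_{ve}$, so one can ask which pairs make the theorem true.

\begin{proposition}
\label{prop:min}
The conclusion of Theorem~\ref{thm:main} holds whenever every $(f_{ve},g_{ve})$ is a minimal pair. Conversely, if it holds on a single edge carrying $(f,g)$ at one end and the identity pair of $B$ at the other, then $(f,g)$ is a minimal pair.
\end{proposition}

\begin{proof}
The second step in the proof of Theorem~\ref{thm:main} is \eqref{eq:min} with $a=x_v$ and $b=m_e$, and no other step uses a property of the maps. For the converse, on the given edge
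\[
  L(a,b)=\bigl(g(f(a)\wedge b),\ f(a)\wedge b\bigr).
\]
Thus $(a,b)$ is fixed by $\id\wedge L$ exactly when $b\preceq f(a)$ and $a\preceq g(b)$. It is a section exactly when $f(a)=b$. The equivalence of these two conditions is \eqref{eq:min}.
\end{proof}

The route through $T$ needs strictly more than this, since its conclusion fails for minimal pairs.

\begin{example}
Let each vertex of a graph rank the elements of an $n$-element set $S$. Take the chain $\{0,\dots,n\}$ as each vertex stalk and the powerset of $S$ as each edge stalk. Let $f_{ve}(k)$ be the set of the $k$ elements ranked highest by $v$, and let $g_{ve}(b)$ be the cardinality of $b$. A subset of a $k$-element set has at least $k$ elements exactly when it is the whole set, so these are minimal pairs. By Proposition~\ref{prop:min}, a cochain is fixed by $\id\wedge L$ precisely when neighbors have the same shortlist.

On the other hand, $g_{ve}f_{we}=\id$, so $T$ sees only the lengths of the lists. On one edge with $n=2$ and opposite rankings, $\x=(1,1)$ is not a section. Here $L\x=(0,0)$ detects the disagreement, whereas $T\x=\x$.
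\end{example}

\section{Summary}
\label{sec:summary}

All three arguments unpack a meet, cross an adjunction, and use antisymmetry of the order. Table~\ref{table:1} lists what each needs in addition.

\begin{table}[ht]
\centering
\begin{tabular}{|l||c|c|c|}
\hline
 & original \cite{GR} & through $T$ (\S\ref{sec:earlier}) & \S\ref{sec:FPT}\\
\hline
two separate inclusions & yes & no & no\\
unit inequality & yes & yes & no\\
upper adjoints preserve meets & no & yes & no\\
a second operator & no & yes & no\\
exchange of endpoints & yes & yes & no\\
\hline
\end{tabular}
\caption{Additional ingredients in proofs that $\Fix(\id\wedge L)=\Gamma(\X;\uF)$.}
\label{table:1}
\end{table}

\begin{thebibliography}{9}

\bibitem{DP}
B.~A. Davey and H.~A. Priestley, \emph{Introduction to Lattices and Order}, 2nd ed., Cambridge University Press, 2002.

\bibitem{Diers}
Y.~Diers, Familles universelles de morphismes, \emph{Ann. Soc. Sci. Bruxelles S\'er. I} 93 (1979), 175--195.

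\bibitem{GLNR}
R.~Ghrist, M.~Lopez, P.~R. North, and H.~Riess, Categorical diffusion of weighted lattices, arXiv:2501.03890 (revised version).

\bibitem{GR}
R.~Ghrist and H.~Riess, Cellular sheaves of lattices and the Tarski Laplacian, \emph{Homology Homotopy Appl.} 24 (2022), 325--345. Numbering follows arXiv:2007.04099.

\bibitem{HG}
J.~Hansen and R.~Ghrist, Toward a spectral theory of cellular sheaves, \emph{J. Appl. Comput. Topol.} 3 (2019), 315--358.

\bibitem{JT}
A.~Joyal and M.~Tierney, An extension of the Galois theory of Grothendieck, \emph{Mem. Amer. Math. Soc.} 51 (1984), no.~309.

\bibitem{Riess}
H.~Riess, \emph{Lattice Theory in Multi-Agent Systems}, Ph.D. thesis, University of Pennsylvania, 2022. arXiv:2304.02568.

\bibitem{RG}
H.~Riess and R.~Ghrist, Diffusion of information on networked lattices by gossip, \emph{Proc. 61st IEEE Conference on Decision and Control}, 2022. arXiv:2204.00167.

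\bibitem{Tarski}
A.~Tarski, A lattice-theoretical fixpoint theorem and its applications, \emph{Pacific J. Math.} 5 (1955), 285--309.

\end{thebibliography}

\end{document}
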